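\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\nm}[2]{\lVert #1\rVert_{#2}}
\newcommand{\nh}[2]{\lVert #1\rVert_{\dot H^{#2}}}

\begin{document}

\title[Monotonicity of the Muskat equation]{Monotonicity of the Muskat equation
and application to the Cauchy problem}
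\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two theorems of Alazard and Lazar on the Muskat
equation: the paralinearization of the nonlinearity, and local well-posedness in
$\dot H^1(\R)\cap\dot H^s(\R)$ for $3/2<s<2$. The Muskat operator is shown to be
monotone in $\dot H^1(\R)$ up to a lower order term. Since it commutes with
translations, this one inequality gives the a priori bounds, existence,
uniqueness and continuity in time. The tools are Plancherel's identity and two
integrations by parts.
\end{abstract}

\maketitle

\section{Introduction}

The Muskat problem~\cite{Muskat} describes two incompressible fluids which fill a
porous medium and move according to Darcy's law. We consider fluids of equal
viscosity in the plane, separated by a graph $y=f(t,x)$, with the heavier one
below. C\'ordoba and Gancedo~\cite{CG} reduced this problem to an equation for
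$f$ alone. When the density jump is normalized to $2$, it is
\begin{equation}\label{arctan}
\partial_tf=\frac1\pi\,\partial_x\operatorname{pv}\int_\R\arctan(\Delta_\alpha f)\dd\alpha,
\qquad \Delta_\alpha f(x)=\frac{f(x)-f(x-\alpha)}{\alpha}.
\end{equation}
The linear part of the right-hand side is $-\Lambda f$, where
\begin{equation}\label{Lambda}
\Lambda g=|D_x|g=-\frac1\pi\lim_{L\to\infty}\int_{-L}^L\Delta_\alpha g_x\dd\alpha .
\end{equation}
As in~\cite{AL}, we differentiate under the integral sign and understand
\eqref{arctan} as
\begin{equation}\label{Muskat}
\partial_tf+\N(f)=0,\qquad \N(f)=\Lambda f-\T(f)f,
\end{equation}
where
\begin{equation}\label{defT}
\T(f)g=-\frac1\pi\int_\R F(\Delta_\alpha f)\,\Delta_\alpha g_x\dd\alpha,
\qquad F(p)=\frac{p^2}{1+p^2}.
\end{equation}

The Cauchy problem was solved in $H^3$ in~\cite{CG}, in $H^2$ in~\cite{CGS} and in
$W^{2,p}$ in~\cite{CGSV}. Matioc~\cite{Matioc} reached $H^s$ for all $s>3/2$
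through the abstract theory of quasilinear parabolic equations. Nguyen and
Pausader~\cite{NP} treated the same range, in a much more general setting, by a
paradifferential study of the Dirichlet-to-Neumann operator. Alazard and
Lazar~\cite{AL} paralinearized $\T(f)$ by means of finite differences and
obtained a more direct proof, which also covers homogeneous spaces; see
\cite{Alazard} for an exposition. Their method was extended to critical
regularity by Alazard and Nguyen~\cite{AN1,AN2,AN3}. We refer to Abels, Matioc
and Walker~\cite{AMW} for a recent result in critical Besov spaces and for
further references.

The purpose of this paper is to give a simpler proof of both theorems
of~\cite{AL}. They are stated in the following spaces.

\begin{definition}
$i)$ The space $\dot H^r$ is the set of tempered distributions $u$ on $\R$ with
$\hat u\in L^1_{loc}$ and
$\nh{u}{r}^2=\frac1{2\pi}\int|\xi|^{2r}|\hat u(\xi)|^2\dd\xi<\infty$. We put
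$H^r=L^2\cap\dot H^r$ for $r\ge0$, and $X=\bigcap_{r\ge1}\dot H^r$. The norm of an
intersection of two spaces is the sum of the two norms.

$ii)$ Let $\tau_hu(x)=u(x-h)$ and $\delta_hu=u-\tau_hu$. For $0<\theta<1$,
\[
\nm{u}{\dot B^\theta_{2,1}}=\int_\R\frac{\nm{\delta_hu}{L^2}}{|h|^{1+\theta}}\dd h,
\qquad
\nm{u}{C^{0,\theta}}=\nm{u}{L^\infty}+\sup_{h\neq0}\frac{\nm{\delta_hu}{L^\infty}}{|h|^\theta}.
\]
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{AL}}]\label{T1}
\begin{enumerate}[i)]
\item (Low frequency estimate) If $f\in\dot H^1$ and $g\in\dot H^{3/2}$, then
$\T(f)g\in L^2$ and
\[
\nm{\T(f)g}{L^2}\le C\nh{f}{1}\nh{g}{3/2}.
\]
The map $f\mapsto\T(f)f$ is Lipschitz from bounded subsets of
$\dot H^1\cap\dot H^{3/2}$ to $L^2$.
\item (High frequency estimate) Let $0<\nu<\eps<1/2$. For $f,g\in X$ one has
\[
\T(f)g=\frac{f_x^2}{1+f_x^2}\Lambda g+V(f)\partial_xg+R(f,g),
\]
where, with $C=C(\nu,\eps)$,
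\[
\nm{R(f,g)}{L^2}\le C\nh{f}{3/2+\eps}\nm{g}{\dot B^{1-\eps}_{2,1}},\qquad
\nm{V(f)}{C^{0,\nu}}\le C\nm{f}{\dot H^1\cap\dot H^{3/2+\eps}}^2.
\]
\item (Commutator estimate) Let $0<\eps<1/2$. For $f,g\in X$, with $C=C(\eps)$,
\[
\nm{\Lambda^{1+\eps}\T(f)g-\T(f)\Lambda^{1+\eps}g}{L^2}
\le C\big(1+\nh{f}{3/2}\big)\nh{f}{3/2+\eps}\nh{g}{2}.
\]
\end{enumerate}
\end{theorem}

Statement $iii)$ is slightly sharper than in~\cite{AL}, where the bound is
$\mathcal F(m)\,m\,\nm{g}{\dot H^{3/2+\eps}\cap\dot H^2}$, with
$m=\nm{f}{\dot H^1\cap\dot H^{3/2+\eps}}$ and $\mathcal F$ non-decreasing.

\begin{theorem}[{\cite[Theorem 1.4]{AL}}]\label{T2}
Let $3/2<s<2$ and $f_0\in\dot H^1\cap\dot H^s$. There is $T>0$, depending only on
$s$ and on a bound for $\nm{f_0}{\dot H^1\cap\dot H^s}$, such that \eqref{Muskat}
has a solution $f=f_0+u$ with $u(0)=0$ and
\[
u\in C^0([0,T];H^s)\cap C^1([0,T];H^{s-1}),\qquad f\in L^2(0,T;\dot H^{s+1/2}).
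\]
On any interval $[0,T']$ there is at most one solution $f_0+u$ with $u(0)=0$ and
$u\in C^0([0,T'];H^s)$.
\end{theorem}

\begin{remark}
In the arXiv version of~\cite{AL}, whose numbering we follow, the gain of half a
derivative is stated for $u$ instead of $f$. This is a slip, and the estimate
proved there (Proposition~5.2) is for $f$. Indeed, Theorem~\ref{T2} shows that
$u=f-f_0$ belongs to $L^2(0,T;H^{s+1/2})$ if and only if $f_0\in\dot H^{s+1/2}$.
\end{remark}

The proof rests on the fact that, for $f_1,f_2$ in a bounded subset of
$\dot H^1\cap\dot H^s$,
\begin{equation}\label{intro}
\big\langle\N(f_1)-\N(f_2),f_1-f_2\big\rangle_{\dot H^1}
\ge\kappa\nh{f_1-f_2}{3/2}^2-K\nh{f_1-f_2}{1}^2 .
\end{equation}
A translate of a solution is again a solution. So \eqref{intro} gives
$\nh{\delta_hf(t)}{1}\le e^{Kt}\nh{\delta_hf_0}{1}$ for every $h$, and an
integration in $h$ turns this into the $\dot H^s$ estimate. We never have to commute
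a fractional derivative with the equation, and the transport term $V(f)\partial_x$
does not appear in any energy estimate. Translation invariance also reduces
statement $iii)$ of Theorem~\ref{T1} to a Lipschitz bound for $f\mapsto\T(f)$,
the same one which is used for~\eqref{intro}.

In this way we dispense with the three tools of harmonic analysis needed
in~\cite{AL}: the Kenig--Ponce--Vega--Li inequality, a composition rule based on
Meyer's multiplier lemma, and a paradifferential commutator estimate for the
Hilbert transform. The separate energy estimates of~\cite{AL} in $\dot H^s$ and in
$\dot H^{1/2}$ are both replaced by~\eqref{intro}. Continuity in time with values
in $H^s$, whose proof is omitted there, comes out of the construction.

Several ingredients are borrowed. The $L^2$ estimate in
Proposition~\ref{P:Lip} and the approximation scheme are those of~\cite{AL}.
Section~\ref{S:high} is a one-dimensional form of the computation
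in~\cite[Section~3]{AN3}. The kernel in Lemma~\ref{L:Garding} is that of the
equation for the slope in~\cite[Section~2.1]{CGSV}. Stability estimates in low
norms are a standard route to uniqueness; see for instance~\cite{CCFG,Zlatos}.
Deriving regularity from stability and translation invariance is classical for
conservation laws~\cite{Kruzhkov}, and is close in spirit to nonlinear
interpolation~\cite{Tartar,ABITZ}. Our contribution is to prove \eqref{intro} at
this level of regularity and to reduce both theorems to it and to its
ingredients. No result from these papers is used in the proofs.

\begin{notation}
Functions are real-valued, $(\cdot,\cdot)$ is the scalar product of $L^2$, and
integrals without limits are over $\R$. From now on
\[
0<\eps<1/2,\qquad s=3/2+\eps,\qquad E=\dot H^1\cap\dot H^s .
\]
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the exponents, and
$C(M)$ for constants which also depend on $M$. The Fourier multiplier with symbol
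$\mathbf 1_{[-n,n]}$ is denoted by $J_n$.
\end{notation}

\section{Preliminaries}\label{S:prelim}

We start with the standard facts about finite differences that we need.

\begin{lemma}\label{L:diff}
Let $0<\theta<1$, $r\in\R$ and
$c_\theta=\int|1-e^{it}|^2|t|^{-1-2\theta}\dd t$, so that $c_{1/2}=2\pi$. Then
\begin{align}
\int\nh{\delta_hu}{r}^2\frac{\mathrm dh}{|h|^{1+2\theta}}&=c_\theta\nh{u}{r+\theta}^2,\label{D1}\\
\sup_{h\ne0}\frac{\nm{\delta_hu}{L^\infty}^2}{|h|^{2\theta}}
+\int\nm{\delta_hu}{L^\infty}^2\frac{\mathrm dh}{|h|^{1+2\theta}}
&\lesssim\nh{u}{1/2+\theta}^2.\label{D2}
\end{align}
\end{lemma}

\begin{proof}
Plancherel's identity gives \eqref{D1}. Next,
\[
2\pi\nm{\delta_hu}{L^\infty}\le\int\min(2,|h\xi|)\,|\hat u(\xi)|\dd\xi
=\int\min(2,|\eta|)\,\frac{|\hat u(\eta/h)|}{|h|}\dd\eta .
\]
The Cauchy--Schwarz inequality in $\xi$ bounds the supremum in \eqref{D2}. The
norm of $h\mapsto|\hat u(\eta/h)|/|h|$ in $L^2(|h|^{-1-2\theta}\dd h)$ equals
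$\sqrt{2\pi}\,|\eta|^{-1-\theta}\nh{u}{1/2+\theta}$, and
$\min(2,|\eta|)|\eta|^{-1-\theta}$ is integrable. So Minkowski's inequality bounds
the integral.
\end{proof}

For $f\in E$ we have $\nm{f_x}{L^\infty}\lesssim\nm{f}{E}$, and
$\nm{\delta_hf_x}{L^\infty}\lesssim\nh{f}{s}|h|^\eps$ by \eqref{D2}. Since
$\Delta_\alpha f(x)$ is the mean of $f_x$ between $x-\alpha$ and $x$, it follows that
\begin{gather}
\nm{\Delta_\alpha f}{L^\infty}\lesssim\nm{f}{E}\min(1,|\alpha|^{-1/2}),\qquad
\nm{\delta_h\Delta_\alpha f}{L^\infty}\lesssim\nh{f}{s}|h|^\eps,\label{S1}\\
|\Delta_\alpha f(x)-f_x(x)|+|\Delta_\alpha f(x)-f_x(x-\alpha)|
\lesssim\nh{f}{s}|\alpha|^\eps.\label{S2}
\end{gather}
For the same reason $\nh{\Delta_\alpha f}{1/2}\le\nh{f}{3/2}$. We also note that
$0\le F\le1$, $|F'|\le1$ and $|F''|\le2$.

The next proposition is the only product estimate in the paper.

\begin{prop}\label{P:Lip}
For $f_1,f_2\in\dot H^1$ and $g\in\dot H^{3/2}$, the integral defining
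$\T(f_j)g$ converges absolutely in $L^2$, and
\begin{equation}\label{L0}
\nm{(\T(f_1)-\T(f_2))g}{L^2}\lesssim\nh{f_1-f_2}{1}\nh{g}{3/2}.
\end{equation}
If moreover $f_1,f_2\in\dot H^{3/2}$ and $g\in\dot H^{3/2+\theta}$ with
$0<\theta\le1/2$, then
\begin{equation}\label{L1}
\nh{(\T(f_1)-\T(f_2))g}{1/2}\lesssim
\big(1+\nh{f_1}{3/2}+\nh{f_2}{3/2}\big)\nh{f_1-f_2}{3/2-\theta}\nh{g}{3/2+\theta}.
\end{equation}
\end{prop}

\begin{proof}
Let $w=f_1-f_2$ and $m_\alpha=\int_0^1F'(\Delta_\alpha f_2+\lambda\Delta_\alpha w)\dd\lambda$. Then
\[
\big(F(\Delta_\alpha f_1)-F(\Delta_\alpha f_2)\big)\Delta_\alpha g_x
=m_\alpha\,\frac{\delta_\alpha w\;\delta_\alpha g_x}{\alpha^2}.
\]
The $L^2$ norm of this function is at most
$\nm{\delta_\alpha w}{L^\infty}\nm{\delta_\alpha g_x}{L^2}\,\alpha^{-2}$. Integrate
in $\alpha$, and use the Cauchy--Schwarz inequality and Lemma~\ref{L:diff} with
exponent $1/2$. This proves the absolute convergence (take $f_2=0$)
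and~\eqref{L0}.

For \eqref{L1}, put $\nm{u}{Y}=\nm{u}{L^\infty}+\nh{u}{1/2}$. By \eqref{D1} with
$r=0$ and the identity $\delta_h(uv)=u\,\delta_hv+\tau_hv\,\delta_hu$, we have
$\nm{uv}{Y}\le\nm{u}{Y}\nm{v}{Y}$. Similarly, from
$|\delta_hm_\alpha|\le|\delta_h\Delta_\alpha f_1|+|\delta_h\Delta_\alpha f_2|$ we get
$\nm{m_\alpha}{Y}\le1+\nh{f_1}{3/2}+\nh{f_2}{3/2}$. It remains to observe that
\[
\int\frac{\nm{\delta_\alpha w}{Y}}{|\alpha|^{3/2-\theta}}\,
\frac{\nm{\delta_\alpha g_x}{Y}}{|\alpha|^{1/2+\theta}}\dd\alpha
\lesssim\nh{w}{3/2-\theta}\nh{g_x}{1/2+\theta},
\]
by the Cauchy--Schwarz inequality and Lemma~\ref{L:diff} with exponents
$1-\theta$ and $\theta$.
\end{proof}

Statement $i)$ of Theorem~\ref{T1} follows from \eqref{L0}, since $\T(0)=0$ and
\begin{equation}\label{split}
\T(f_1)f_1-\T(f_2)f_2=\T(f_1)(f_1-f_2)+(\T(f_1)-\T(f_2))f_2 .
\end{equation}
Using also \eqref{L1} with $\theta=\eps$, we see that $\T(f)$ is bounded from $E$
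to $H^{1/2}$ when $f\in E$, and that
\begin{equation}\label{LipN}
\nm{\N(f_1)-\N(f_2)}{H^{1/2}}\le C(M)\nm{f_1-f_2}{E}
\qquad\text{if }\nm{f_1}{E},\nm{f_2}{E}\le M.
\end{equation}
Finally, the definition \eqref{defT} is invariant under translations:
\begin{equation}\label{transl}
\tau_h\big(\T(f)g\big)=\T(\tau_hf)\tau_hg,\qquad \tau_h\N(f)=\N(\tau_hf).
\end{equation}

\section{Commutator estimate}\label{S:comm}

This section contains the proof of statement $iii)$ of Theorem~\ref{T1}. Let
$f,g\in X$. By \eqref{transl}, the commutator $D_h=[\delta_h,\T(f)]$ is given by
\[
D_h=\big(\T(f)-\T(\tau_hf)\big)\tau_h .
\]
So \eqref{L1} with $\theta=1/2$, and \eqref{L0}, yield
\begin{equation}\label{Dh}
\begin{aligned}
\nh{D_hg}{1/2}&\lesssim\big(1+\nh{f}{3/2}\big)\nh{\delta_hf}{1}\nh{g}{2},\\
\nm{D_{-h}\delta_hg}{L^2}&\lesssim\nh{\delta_hf}{1}\nh{\delta_hg}{3/2}.
\end{aligned}
\end{equation}
The operator $\delta_{-h}\delta_h$ has symbol $|1-e^{ih\xi}|^2$. Hence, with
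$c=c_{(1+\eps)/2}$,
\[
c\,\Lambda^{1+\eps}u=\int\delta_{-h}\delta_hu\,\frac{\mathrm dh}{|h|^{2+\eps}} .
\]
For $u\in X$ this integral converges absolutely in $H^2$, because
$\nm{\delta_{-h}\delta_hu}{H^2}=O(\min(h^2,|h|))$. We apply the formula to $g$ and
to a Schwartz function $\varphi$. Since $\T(f)$ is bounded from $H^2$ to $L^2$ and
$[\delta_{-h}\delta_h,\T(f)]=\delta_{-h}D_h+D_{-h}\delta_h$, the quantity
\[
I=\big(\T(f)g,\Lambda^{1+\eps}\varphi\big)-\big(\T(f)\Lambda^{1+\eps}g,\varphi\big)
\]
satisfies
\[
c\,I=\int\Big[(D_hg,\delta_h\varphi)+(D_{-h}\delta_hg,\varphi)\Big]
\frac{\mathrm dh}{|h|^{2+\eps}} .
\]
It then follows from \eqref{Dh} that
\[
|I|\lesssim\big(1+\nh{f}{3/2}\big)\int\frac{\nh{\delta_hf}{1}}{|h|^{1+\eps}}
\left(\nh{g}{2}\frac{\nh{\delta_h\varphi}{-1/2}}{|h|}
+\frac{\nh{\delta_hg}{3/2}}{|h|}\nm{\varphi}{L^2}\right)\dd h .
\]
By \eqref{D1}, the three quotients have $L^2(\mathrm dh)$ norms equal to constant
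multiples of $\nh{f}{s}$, $\nm{\varphi}{L^2}$ and $\nh{g}{2}$ respectively. Thus
\[
|I|\lesssim\big(1+\nh{f}{3/2}\big)\nh{f}{s}\nh{g}{2}\nm{\varphi}{L^2},
\]
and statement $iii)$ follows by duality.\qed

\section{High frequency estimate}\label{S:high}

We turn to statement $ii)$ of Theorem~\ref{T1}. Let $f,g\in X$ and
$b_\alpha=F(\Delta_\alpha f)-F(f_x)$. From \eqref{Lambda}, \eqref{defT} and the
identity $\delta_\alpha g_x=g_x-\partial_\alpha(\delta_\alpha g)$ we get, at each
point~$x$,
\[
\T(f)g-F(f_x)\Lambda g=-\frac1\pi\lim_{L\to\infty}\int_{-L}^L\frac{b_\alpha}{\alpha}
\big(g_x-\partial_\alpha(\delta_\alpha g)\big)\dd\alpha .
\]
We integrate the second term by parts in $\alpha$. There is no boundary term,
since $b_\alpha\Delta_\alpha g$ tends to $0$ as $\alpha\to0$ and as
$|\alpha|\to\infty$. This gives the required decomposition, with
\[
R(f,g)=-\frac1\pi\int\partial_\alpha\Big(\frac{b_\alpha}\alpha\Big)\delta_\alpha g\dd\alpha,
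\qquad
V(f)=-\frac1\pi\int_0^\infty O_\alpha\frac{\mathrm d\alpha}{\alpha},
\]
where $O_\alpha=F(\Delta_\alpha f)-F(\Delta_{-\alpha}f)$. The bounds below,
together with $|\delta_\alpha g|\lesssim\nm{g}{E}\min(|\alpha|,|\alpha|^{1/2})$,
show that both integrals converge absolutely.

\smallskip
\noindent\emph{Estimate of $R$.} We compute
\[
\alpha^2\,\partial_\alpha\Big(\frac{b_\alpha}{\alpha}\Big)
=F'(\Delta_\alpha f)\big(\tau_\alpha f_x-\Delta_\alpha f\big)-b_\alpha .
\]
By \eqref{S2}, this is $\lesssim\nh{f}{s}|\alpha|^\eps$ in absolute value.
Therefore
\[
\nm{R(f,g)}{L^2}\lesssim\nh{f}{s}\int\frac{\nm{\delta_\alpha g}{L^2}}{|\alpha|^{2-\eps}}\dd\alpha
=\nh{f}{s}\nm{g}{\dot B^{1-\eps}_{2,1}} .
\]

\noindent\emph{Estimate of $V$.} Put $\mu(\alpha)=\min(\alpha^\eps,\alpha^{-1})$.
Since $|F(p)-F(q)|\le|p+q|\,|p-q|$, the bounds \eqref{S1} and \eqref{S2} give
\[
|O_\alpha|\lesssim\nm{f}{E}^2\,\mu(\alpha),\qquad
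|\delta_hO_\alpha|\lesssim\nm{f}{E}^2\min\big(|h|^\eps,\mu(\alpha)\big)
\le\nm{f}{E}^2\,|h|^\nu\mu(\alpha)^{1-\nu/\eps}.
\]
Every positive power of $\mu$ is integrable for the measure
$\mathrm d\alpha/\alpha$ on $(0,\infty)$. Hence
$\nm{V(f)}{C^{0,\nu}}\lesssim\nm{f}{E}^2$, and Theorem~\ref{T1} is proved.\qed

\smallskip
We record one consequence. As
$\nm{\delta_\alpha g}{L^2}\le2\min(1,|\alpha|)\nm{g}{H^1}$, we have
$\nm{g}{\dot B^{1-\eps}_{2,1}}\lesssim\nm{g}{H^1}$, and so
\begin{equation}\label{order1}
\nm{\T(f)g}{L^2}\le C(M)\nm{g}{H^1}\qquad\text{if }f,g\in X\text{ and }\nm{f}{E}\le M .
\end{equation}
This will serve only to show that $\partial_tu$ is continuous with values in
$H^{s-1}$.

\section{Cauchy problem}\label{S:Cauchy}

We now prove Theorem~\ref{T2}. We first define approximate solutions. We then
prove \eqref{intro}, and apply it to three pairs of functions: an approximate
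solution and its translate, two exact solutions, and two approximate solutions.

\subsection{Approximate systems}

Fix $f_0\in E$. For $n\ge1$ we look for $f_n=J_nf_0+u_n$, with $u_n(t)$ in the
Hilbert space $J_nL^2$, such that
\begin{equation}\label{approx}
\partial_tf_n+J_n\N(f_n)=0,\qquad u_n(0)=0 .
\end{equation}
All the $H^r$ norms are equivalent on $J_nL^2$. So, by \eqref{LipN}, this is an
ordinary differential equation for $u_n$ whose vector field is Lipschitz on
bounded sets. It has a maximal solution $u_n\in C^1([0,T_n);J_nL^2)$, which is
unbounded in $L^2$ if $T_n<\infty$. Note that $f_n(t)\in X$ and $J_nf_n=f_n$. By
\eqref{transl}, $\tau_hf_n$ satisfies the same differential equation as $f_n$.

\subsection{Monotonicity and a priori estimates}

For $w\in H^{1/2}$ and $g\in E$, let
\[
\langle w,g\rangle=\big(\Lambda^{1/2}w,\Lambda^{3/2}g\big).
\]
This is the scalar product of $\dot H^1$ if $w\in H^1$, and it equals
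$-(w,g_{xx})$ if $g\in X$. The parabolic character of the equation is expressed
by the following lemma.

\begin{lemma}\label{L:Garding}
There is $C=C(\eps)$ such that, for all $f,g\in E$,
\[
\big\langle\Lambda g-\T(f)g,g\big\rangle\ge
\frac{\nh{g}{3/2}^2}{1+\nm{f_x}{L^\infty}^2}-C\nh{f}{s}\nh{g}{3/2-\eps/2}^2 .
\]
\end{lemma}

\begin{proof}
Both sides are continuous in $g\in E$, and $J_ng\to g$ in $E$, so we may assume
that $g\in X$. Put $v=g_x$ and $p=p(x,y)=(f(x)-f(y))/(x-y)$. With $y=x-\alpha$,
\[
\langle\T(f)g,g\rangle=-(\T(f)g,v_x)
=\frac1{2\pi}\iint\frac{F(p)}{x-y}\,\partial_x\big(v(x)-v(y)\big)^2\dd x\dd y .
\]
The double integral converges absolutely by Proposition~\ref{P:Lip}. For fixed
$y$, integrate by parts in $x$ on each side of $y$. The boundary terms vanish
because $v$ is bounded and Lipschitz. Since $\partial_xp=(f_x(x)-p)/(x-y)$,
\[
-\partial_x\frac{F(p)}{x-y}=\frac{F(p)-F'(p)(f_x(x)-p)}{(x-y)^2}.
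\]
On the other hand, \eqref{D1} shows that
\[
\langle\Lambda g,g\rangle=\nh{v}{1/2}^2
=\frac1{2\pi}\iint\frac{(v(x)-v(y))^2}{(x-y)^2}\dd x\dd y.
\]
Subtracting, we obtain the identity
\[
\big\langle\Lambda g-\T(f)g,g\big\rangle=\frac1{2\pi}\iint
\frac{(v(x)-v(y))^2}{(x-y)^2}
\left[\frac1{1+p^2}+F'(p)\big(f_x(x)-p\big)\right]\dd x\dd y .
\]
By \eqref{S2}, the bracket is at least
$(1+\nm{f_x}{L^\infty}^2)^{-1}-C\nh{f}{s}|x-y|^\eps$. We conclude by \eqref{D1}
with $\theta=1/2$ and with $\theta=(1-\eps)/2$.
\end{proof}

\begin{prop}\label{P:mono}
For each $M>0$ there are $\kappa,K>0$ such that, if $\nm{f_1}{E}\le M$,
$\nm{f_2}{E}\le M$ and $g=f_1-f_2$, then
\begin{equation}\label{mono}
\big\langle\N(f_1)-\N(f_2),g\big\rangle\ge\kappa\nh{g}{3/2}^2-K\nh{g}{1}^2 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{split},
\begin{equation}\label{splitN}
\N(f_1)-\N(f_2)=\big(\Lambda g-\T(f_1)g\big)-(\T(f_1)-\T(f_2))f_2 .
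\end{equation}
Apply Lemma~\ref{L:Garding} to the first term. By \eqref{L1} with $\theta=\eps$,
the $\dot H^{1/2}$ norm of the second one is at most $C(M)\nh{g}{3/2-\eps}$. So
the left-hand side of \eqref{mono} is at least
\[
2\kappa\nh{g}{3/2}^2-C(M)\Big(\nh{g}{3/2-\eps/2}^2+\nh{g}{3/2-\eps}\nh{g}{3/2}\Big)
\]
for some $\kappa=\kappa(M)>0$. By interpolation, each term in the parentheses is
at most $\nh{g}{1}^{2\eps}\nh{g}{3/2}^{2-2\eps}$. Young's inequality gives
\eqref{mono}.
\end{proof}

Fix $M>2\nm{f_0}{E}$, let $\kappa,K$ be as above, and put $T=(\log2)/K$.

\begin{prop}\label{P:apriori}
For every $n$ we have $T_n>T$. Moreover, for $t\in[0,T]$ and $h\in\R$,
\begin{gather}
\nh{\delta_hf_n(t)}{1}\le2\nh{\delta_hf_0}{1},\label{A1}\\
\nm{f_n(t)}{E}\le2\nm{f_0}{E},\qquad
\kappa\int_0^t\nh{f_n}{s+1/2}^2\dd t'\le2\nh{f_0}{s}^2 .\label{A2}
\end{gather}
\end{prop}

\begin{proof}
Let $t\in[0,T]\cap[0,T_n)$ be such that $\nm{f_n}{E}\le M$ on $[0,t]$. Let $f^*$
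be either $0$ or $\tau_hf_n$, and $g=f_n-f^*$. Both $f_n$ and $f^*$ satisfy the
differential equation in \eqref{approx}, and $J_ng=g$. Hence, by \eqref{mono},
\[
\frac12\ddt\nh{g}{1}^2=-\big\langle\N(f_n)-\N(f^*),g\big\rangle
\le K\nh{g}{1}^2-\kappa\nh{g}{3/2}^2 .
\]
As $e^{2KT}=4$, Gronwall's lemma gives
\[
\nh{g(t)}{1}^2+2\kappa\int_0^t\nh{g}{3/2}^2\dd t'\le4\nh{g(0)}{1}^2 .
\]
The choice $f^*=0$ yields $\nh{f_n(t)}{1}\le2\nh{f_0}{1}$. The choice
$f^*=\tau_hf_n$ yields
\[
\nh{\delta_hf_n(t)}{1}^2+2\kappa\int_0^t\nh{\delta_hf_n}{3/2}^2\dd t'
\le4\nh{\delta_hf_0}{1}^2,
\]
which contains \eqref{A1}. Integrating against $|h|^{1-2s}\dd h$ and using
\eqref{D1} with $\theta=s-1$, we find
\[
\nh{f_n(t)}{s}^2+2\kappa\int_0^t\nh{f_n}{s+1/2}^2\dd t'\le4\nh{f_0}{s}^2 .
\]
Thus \eqref{A2} holds at time $t$. Since $2\nm{f_0}{E}<M$, a continuity argument
shows that these bounds hold on all of $[0,T]\cap[0,T_n)$. On this interval
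$\nm{u_n(t)}{L^2}\le C(M)t$ by \eqref{LipN}, so $T_n>T$.
\end{proof}

\subsection{End of the proof}

We begin with uniqueness.

\begin{lemma}\label{L:unique}
For $j=1,2$, let $f_j$ be a solution of \eqref{Muskat} with $f_j(0)\in E$ and
$f_j-f_j(0)\in C^0([0,T'];H^s)$. Then
\[
\nh{f_1(t)-f_2(t)}{1}\le e^{K't}\nh{f_1(0)-f_2(0)}{1},
\]
where $K'$ depends only on $s$ and on a bound for $f_1,f_2$ in
$C^0([0,T'];E)$. In particular, $f_1=f_2$ if $f_1(0)=f_2(0)$.
\end{lemma}

\begin{proof}
Let $g=f_1-f_2$. By \eqref{LipN}, $\partial_tg$ is continuous with values in
$H^{1/2}$. From
$\nh{g(t')}{1}^2-\nh{g(t)}{1}^2=\langle g(t')-g(t),g(t')+g(t)\rangle$ we deduce
that $\ddt\nh{g}{1}^2=2\langle\partial_tg,g\rangle$. Now apply \eqref{mono} and
Gronwall's lemma. If $g(0)=0$, then $g(t)\in L^2$ and $g_x(t)=0$, so $g(t)=0$.
\end{proof}

The next lemma will allow us to pass to the limit in \eqref{approx} with no loss
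of regularity.

\begin{lemma}\label{L:upgrade}
Let $0<\sigma<1$, and let $v_n\in C^0([0,T];H^\sigma)$ form a Cauchy sequence in
$C^0([0,T];L^2)$. Suppose that $\nm{\delta_hv_n(t)}{L^2}\le\omega(h)$ for all
$n,t,h$, where $\int_{|h|\le1}\omega(h)^2|h|^{-1-2\sigma}\dd h<\infty$. Then
$(v_n)$ is a Cauchy sequence in $C^0([0,T];H^\sigma)$.
\end{lemma}

\begin{proof}
By \eqref{D1}, for any $0<\rho\le1$,
\[
\nh{v_n(t)-v_m(t)}{\sigma}^2\lesssim
\int_{|h|\le\rho}\frac{\omega(h)^2}{|h|^{1+2\sigma}}\dd h
+\rho^{-2\sigma}\nm{v_n(t)-v_m(t)}{L^2}^2 .
\]
Take $\rho$ small, and then $n,m$ large.
\end{proof}

\begin{lemma}\label{L:conv}
The sequence $(u_n)$ converges in $C^0([0,T];H^s)\cap C^1([0,T];H^{s-1})$.
\end{lemma}

\begin{proof}
\emph{First step: the slopes.} Let $m\ge n$ and $g=f_n-f_m$. By \eqref{LipN} and
\eqref{A2}, we have $\nm{\N(f_n)}{H^{1/2}}\le C(M)$ and
$\nh{(I-J_n)g}{3/2}\le2Mn^{-\eps}$. Since $J_mg=g$, it follows from \eqref{mono}
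that
\begin{align*}
\frac12\ddt\nh{g}{1}^2
&=-\big\langle\N(f_n)-\N(f_m),g\big\rangle+\big\langle\N(f_n),(I-J_n)g\big\rangle\\
&\le K\nh{g}{1}^2+C(M)n^{-\eps}.
\end{align*}
Moreover $\nh{g(0)}{1}\le Mn^{1-s}$. So $(\partial_xf_n)$ is a Cauchy sequence in
$C^0([0,T];L^2)$. By \eqref{A1} and \eqref{D1}, Lemma~\ref{L:upgrade} applies with
$\sigma=s-1$ and $\omega(h)=2\nh{\delta_hf_0}{1}$. Hence $(\partial_xf_n)$ is a
Cauchy sequence in $C^0([0,T];H^{s-1})$. So is
$\partial_xu_n=\partial_xf_n-J_n\partial_xf_0$.

\smallskip
\emph{Second step: the time derivatives.} We have $\partial_tu_n=-J_n\N(f_n)$. For
$m\ge n$, \eqref{LipN} gives
\[
\nm{\partial_tu_n-\partial_tu_m}{L^2}\le C(M)\big(\nm{f_n-f_m}{E}+n^{-1/2}\big).
\]
By the first step, $(\partial_tu_n)$ is a Cauchy sequence in $C^0([0,T];L^2)$.
Next, use \eqref{splitN} with $f_1=f_n$ and $f_2=\tau_hf_n$, and estimate its two
terms by \eqref{order1} and \eqref{L0}. With \eqref{A1}, this gives
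\begin{align*}
\nm{\delta_h\partial_tu_n}{L^2}&\le\nm{\N(f_n)-\N(\tau_hf_n)}{L^2}\\
&\le C(M)\nm{\delta_hf_n}{H^1}\le C(M)\big(|h|+\nh{\delta_hf_0}{1}\big).
\end{align*}
Since $s-1<1$, Lemma~\ref{L:upgrade} applies again, and $(\partial_tu_n)$ is a
Cauchy sequence in $C^0([0,T];H^{s-1})$. As $u_n(0)=0$, the two steps together
prove the lemma.
\end{proof}

Let $u$ be the limit of $(u_n)$ and $f=f_0+u$. Then $u(0)=0$ and $f_n\to f$ in
$C^0([0,T];E)$. By \eqref{LipN} we may pass to the limit in \eqref{approx}, so $f$
solves \eqref{Muskat}. For each $k$, \eqref{A2} gives in the limit
$\kappa\int_0^T\nh{J_kf}{s+1/2}^2\dd t\le2\nh{f_0}{s}^2$. Letting $k\to\infty$, we
get $f\in L^2(0,T;\dot H^{s+1/2})$. Together with Lemma~\ref{L:unique}, this
completes the proof of Theorem~\ref{T2}.\qed

\end{document}
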